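\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{Unipotent flows on marked Veech surfaces via pair correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskin, Marklof and Morris classified the ergodic measures for the horocycle flow on the space of Veech surfaces with $k$ marked points. We give a short proof of their theorem. To two measures on this space we attach a measure on the plane, which records the vectors joining a random point of the first to a random point of the second. Two elementary estimates for this measure, one for shears and one for rotations, replace the drift argument, the entropy argument, and the unique ergodicity of straight-line flows.
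\end{abstract}

\maketitle

\section{Introduction}

Periodic billiard trajectories in a rational polygon can be counted by averaging over large circles in an orbit of $G=\SL(2,\R)$ on a moduli space of translation surfaces \cite{Veech98,EMa}. Limits of these averages are invariant under the upper unipotent subgroup $U$. One would therefore like to know the $U$-invariant measures on a given $G$-invariant locus.

\subsection*{Branched covers of Veech surfaces}
A translation surface $M$ is a \emph{Veech surface} if its stabilizer in $G$ is a lattice. A cover of $gM$ of a given degree is determined by its branch points, up to finitely many choices. So the study of such covers reduces to the space $\cX^k$ of surfaces $gM$ with $k$ marked points.

Eskin, Marklof and Morris \cite[Thm.~2.6]{EMM} classified the ergodic $U$-invariant measures on $\cX^k$ that lie over Haar measure. Once the marked points have been moved horizontally by fixed amounts, such a measure is the Lebesgue measure on a closed, locally linear set. For a torus this is a case of Ratner's theorem \cite{Ratner91}. We give a new proof, for all $M$ and all $k$.

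\subsection*{Earlier proofs}
The proof in \cite{EMM} adapts the methods of Ratner and of Margulis and Tomanov \cite{MT}. It follows pairs of uniformly generic points as they drift apart. It also uses the theorem of Kerckhoff, Masur and Smillie \cite{KMS}, and an analogue of the entropy inequality of \cite{MT} together with its case of equality.

Calta and Wortman \cite{CW}, and then Bainbridge, Smillie and Weiss \cite{BSW}, carried this method over to eigenform loci in genus two. Chaika, Weiss and Ygouf \cite{CWY} treat rank one loci of Rel-dimension one, and spaces obtained from them by marking points. They combine the drift argument with the theorem of Eskin and Mirzakhani \cite{EMi}. Solan's announcement \cite{Solan} for general loci also relies on these two tools.

\subsection*{Pair correlations}
The present proof uses no generic points, no entropy, no unique ergodicity and no earlier classification of measures. We add one marked point at a time. For measures $\mu$ and $\nu$, we let $\Theta$ be the expected set of vectors from a $\mu$-point to a $\nu$-point on the same surface, viewed as a measure on $\R^2$. Its mass on ellipses of a fixed area centred at $0$ is bounded, independently of $\mu$ and $\nu$.

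If $\mu$ and $\nu$ are $U$-invariant, it follows that $\Theta$ gives mass $O(\delta^2)$ to the $\delta$-disc, apart from what lies on the horizontal axis. Taking $\nu=\mu$ shows that the new point is either uniformly distributed or confined to a finite set. In the second case, taking $\nu$ to be a small perturbation of $\mu$ gives invariance under the diagonal group, after a horizontal shift. A similar estimate for rotations and the Cauchy--Schwarz inequality then give invariance under $G$.

Several ingredients have earlier sources. From \cite{EMM} we keep the reduction to a finite extension of a Lebesgue factor and the conjugation of a stabilizer into the diagonal group. Our use of the mass of horizontal segments as an invariant function, and of the Mautner phenomenon for absolutely continuous measures, also comes from there. The measure $\Theta$ is a variant of Veech's Siegel measures \cite{Veech98}; see \cite{ACM} for other measures built from pairs. Lemma~\ref{shear} can be viewed as an averaged form of Ratner's shearing, and Proposition~\ref{PtoG} is close in spirit to the non-degeneracy step of Benoist and Quint \cite{BQ}. Entropy-free proofs of other special cases of Ratner's theorem are in \cite{Ratner82,Ein}. The final step adapts to cone points the classical proof that an orbit of finite volume is closed (see \cite{Ein}).

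The paper is arranged as follows. Section~\ref{StatementSect} states the theorem. Section~\ref{PrelimSect} lists the three classical results that we quote and proves two lemmas. Section~\ref{PairSect} contains the estimates for $\Theta$. Section~\ref{OnePointSect} applies them to one marked point, and Section~\ref{ProofSect} proves the theorem.

\section{Measure classification}\label{StatementSect}

\subsection*{Definitions and notation}
Fix a Veech surface $M$ of area one. As in \cite{EMM}, we regard its Veech group $\Gamma\subset G$ as acting on $M$ by affine homeomorphisms. (Any lattice acting in this way will do.) Put
\[
\cX^k=(G\times M^k)/\Gamma .
\]
A point of $\cX^k$ is a tuple $(gM,p_1,\dots,p_k)$ with $p_i\in gM$. Haar measure and area define a $G$-invariant probability measure $m_k$ on $\cX^k$, called Lebesgue measure. The singular set of any surface $gM$ is denoted by $\Sigma$, and the image of a measure $\mu$ under a map $T$ by $T\mu$.

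For $p\in gM$ and $w\in\R^2$, let $p+w$ be the endpoint of the straight segment from $p$ with holonomy $w$, provided that this segment avoids $\Sigma$. We also put $p+0=p$ when $p\in\Sigma$. For $w\in(\R^2)^k$, the partially defined map $\phi_w$ of $\cX^k$ moves each $p_i$ to $p_i+w_i$. The map $\widehat\phi_w$ is defined in the same way, except that the segments may end at singularities. We have $g\widehat\phi_w=\widehat\phi_{gw}\,g$.

For a $G$-invariant subspace $W\subset(\R^2)^k$, let $\Phi_W$ and $\widehat\Phi_W$ consist of the finite compositions of maps $\phi_w$ and $\widehat\phi_w$, respectively, with $w\in W$. The orbit of $z$ under $G\ltimes\widehat\Phi_W$ is $G\,\widehat\Phi_W z$. Its Lebesgue measure is the product of Haar measures in the local coordinates $(g,w)\mapsto g\phi_w z'$. Points that have no such coordinates receive measure zero.

For $t\in\R^k$, let $h_t=\widehat\phi_w$ with $w=((t_1,0),\dots,(t_k,0))$. These are the horizontal translations.

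\subsection*{Statement of the main result}

\begin{thm}[Eskin--Marklof--Morris]\label{main}
Let $\mu$ be an ergodic $U$-invariant probability measure on $\cX^k$ that projects to $m_0$ on $G/\Gamma$. Then there are $t\in\R^k$, a point $z\in\cX^k$, and a $G$-invariant subspace $W\subset(\R^2)^k$ such that
\begin{enumerate}
\item $h_t$ is defined $\mu$-almost everywhere;
\item the orbit $\cO=(G\ltimes\widehat\Phi_W)z$ is closed and has dimension $\dim G+\dim W$;
\item $h_t\mu$ is the normalized Lebesgue measure on $\cO$.
\end{enumerate}
\end{thm}

\begin{rmk}
The hypothesis on the projection is a standing assumption in \cite{EMM}, and it is forced by the conclusion. We do not need to assume that the marked points are nonsingular.
\end{rmk}

\section{Preliminaries}\label{PrelimSect}

\begin{notation}
Let
\[
u^t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a^s=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad
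v^t=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Let $A=\{a^s\}$, and let $r_\theta$ be the rotation through $\theta$. The maps $h_t$ commute with $U$, and $a^sh_t=h_{e^st}\,a^s$. When we say that a measure is invariant under a partially defined flow, we include the requirement that almost every trajectory is defined for all time.

Let $B_\delta\subset\R^2$ be the open disc of radius $\delta$ about $0$, and let $\ell$ be the horizontal axis. For nonsingular points $p,q$ of one surface and $B\subset\R^2$, put
\[
n(p,q;B)=\#\{\,w\in B\mid p+w=q\,\}.
\]
Put $n(p,q;B)=0$ if $p$ or $q$ is singular. A segment that avoids $\Sigma$ survives small perturbations. So for open $B$ the function $n(\cdot,\cdot\,;B)$ is lower semicontinuous on $\cX^2$.
\end{notation}

Apart from basic measure theory and ergodic theory, we quote three results.
\begin{itemize}
\item[(V)] (Veech \cite{Veech89}.) Each cusp of $\Gamma$ corresponds to a direction in which $M$ is a finite union of cylinders.
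\item[(M)] (Moore \cite{Moore}; for a short proof see \cite[Prop.~3.1]{Ein}.) In a continuous unitary representation of $G$, every $U$-fixed vector is $G$-fixed.
\item[(D)] (\cite[Thm.~2.12]{Mattila}.) A Radon measure $\nu$ on $\R^2$ is absolutely continuous if $\liminf_{\delta\to0}\delta^{-2}\nu(p+B_\delta)<\infty$ for $\nu$-almost every $p$.
\end{itemize}
Only countably many directions on $M$ contain a saddle connection or a closed geodesic. Hence $m_0$-almost every surface has neither in the horizontal direction.

\begin{lem}\label{mautner}
Let $\lambda$ be a $G$-invariant probability measure on $\cX^k$, and let $\mu\ll\lambda$ be a $U$-invariant probability measure. Then $\mu$ is $G$-invariant. If $\lambda$ is invariant under a flow $\{h_{st}\}_{s\in\R}$, then so is $\mu$.
\end{lem}

\begin{proof}
The function $f=\sqrt{d\mu/d\lambda}\in L^2(\lambda)$ is fixed by $U$, and hence by $G$, by (M). If the flow preserves $\lambda$ and $t'\in\R t$, then composing with $a^s$ gives
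\[
\|f\circ h_{t'}-f\|_2=\|f\circ h_{e^{-s}t'}-f\|_2 .
\]
The right side tends to $0$ as $s\to\infty$.
\end{proof}

\begin{lem}\label{count}
There is an integrable function $N$ on $G/\Gamma$ such that $n(p,q;B_2)\le N(x)$ for all points $p,q$ of the surface $x$.
\end{lem}

\begin{proof}
The universal cover of $M$ is nonpositively curved, so distinct segments from $p$ to $q$ are not homotopic. Since $M$ is compact, the number of those of length at most $R$ is bounded in terms of $R$. Thus $n(p,q;B_2)$ is bounded when $x$ stays in a compact set.

By (V), the complement of a compact set is covered by finitely many families $r_\theta a^{-s}u^tM'$. Here $M'$ is a union of horizontal cylinders, $t$ is bounded, and $s\ge s_0$, with $s_0$ as large as we like. Haar measure is proportional to $e^{-2s}\,d\theta\,ds\,dt$, so it suffices to show that $n(p,q;B_2)=O(e^s)$ on $a^{-s}u^tM'$.

The cylinders of this surface have height greater than $2$ and circumference at least a constant times $e^{-s}$. The number of cylinders, and of saddle connections on their boundaries, is bounded. (If $\Sigma=\emptyset$, treat the boundary of the one cylinder as a saddle connection.) The holonomies of segments from $p$ to $q$ inside one closed cylinder lie in at most four horizontal arithmetic progressions, whose step is the circumference. Only $O(e^s)$ of them belong to $B_2$.

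Any other segment of length less than $2$ crosses exactly one horizontal saddle connection $J$, once. Fix $J$ and the direction of crossing. Unroll the two adjacent cylinders into strips on the two sides of one copy of $J$. Their circumferences $c$ and $c'$ are at least $|J|$. The lifts of $p$ and $q$ are $p_i=p_0+(ic,0)$ and $q_j=q_0+(jc',0)$, and only $O(e^s)$ of them lie within distance $2$ of $J$.

The segment $[p_i,q_j]$ meets the line through $J$ at the abscissa
\[
b+\eta\, c\,i+(1-\eta)\,c'j ,
\]
where $b\in\R$ and $\eta\in(0,1)$ do not depend on $i$ or $j$. By symmetry, assume $\eta\ge1/2$. Then, for each $j$, at most three values of $i$ place this point in $J$. So there are $O(e^s)$ such segments.
\end{proof}

\section{Pair correlations}\label{PairSect}

\begin{notation}
Fix $d\ge0$. Write a point of $\cX^{d+1}$ as $(y,p)$, where $y\in\cX^d$ and $p$ is the last marked point. Let $\cP$ be the set of probability measures on $\cX^{d+1}$ that project to $m_d$ and for which $p$ is almost surely nonsingular. The fibre measure of $\mu\in\cP$ over $y$ is denoted by $\mu_y$. We say that $\mu$ has \emph{finite fibres} if almost every $\mu_y$ has finite support.

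For $\mu,\nu\in\cP$, let $\mu\otimes\nu=\int\mu_y\times\nu_y\,dm_d(y)$, a measure on $\cX^{d+2}$. Define a measure on $\R^2$ by
\[
\Theta_{\mu,\nu}(B)=\int n(p,q;B)\,d(\mu\otimes\nu)(y,p,q).
\]
Its atom at the origin is
\[
\langle\mu,\nu\rangle:=\Theta_{\mu,\nu}(\{0\})=\int\sum_p\mu_y(\{p\})\,\nu_y(\{p\})\,dm_d(y).
\]
This is a positive semidefinite bilinear form, and we write $\|\cdot\|$ for its seminorm. If $\mu$ and $\nu$ have finite fibres, then $\|\mu\|>0$, and $\|\mu-\nu\|=0$ only when $\mu=\nu$.
\end{notation}

Let $C=\int N\,dm_0$. Since $G$ preserves $m_d$ and acts linearly on holonomies, we have
\begin{equation}\label{basic}
\Theta_{g\mu,g\nu}(gB)=\Theta_{\mu,\nu}(B),
\qquad\text{and hence}\qquad
\Theta_{\mu,\nu}(gB_2)\le C
\end{equation}
for all $g\in G$ and all $\mu,\nu\in\cP$. In particular, $\Theta_{\mu,\nu}$ is locally finite.

\begin{lem}[Shears]\label{shear}
If $\mu,\nu\in\cP$ are $U$-invariant, then $\Theta_{\mu,\nu}(B_\delta\smallsetminus\ell)\le C\delta^2$.
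\end{lem}

\begin{proof}
By \eqref{basic}, $\Theta_{\mu,\nu}$ is $U$-invariant. The group $U$ acts transitively, by translations, on every horizontal line other than $\ell$. So off $\ell$ we have $\Theta_{\mu,\nu}=dw_1\,d\beta(w_2)$ for some measure $\beta$. Therefore, off $\ell$, the mass of the square $(-\delta,\delta)^2$ is $\delta^2$ times the mass of the rectangle $(-1/\delta,1/\delta)\times(-\delta,\delta)$. This rectangle lies in $a^sB_2$, where $e^s=1/\delta$, so its mass is at most $C$.
\end{proof}

\begin{lem}[Rotations]\label{rotate}
If $\nu\in\cP$ is $\SO(2)$-invariant and $0<\delta<1$, then
\[
\limsup_{s\to\infty}\Theta_{a^s\nu,a^s\nu}(B_\delta)\le\|\nu\|^2+C\delta .
\]
\end{lem}

\begin{proof}
The measure $\Theta=\Theta_{\nu,\nu}$ is rotation invariant, and we must estimate $\Theta(a^{-s}B_\delta)$. For $s>0$,
\[
a^{-s}B_\delta\subset B_{e^s}\cap\{|w_1|\le\delta e^{-s}\},
\qquad
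B_{e^s}\cap\{|w_1|\le e^{-s}\}\subset a^{-s}B_2 .
\]
Consider a circle about $0$ of radius $\rho\ge e^{-s}$. The two strips contain the fractions $\frac2\pi\arcsin(\delta e^{-s}/\rho)$ and $\frac2\pi\arcsin(e^{-s}/\rho)$ of it. Since $\arcsin$ is convex on $[0,1]$, the first fraction is at most $\delta$ times the second. Hence
\[
\Theta(a^{-s}B_\delta)\le\Theta(B_{e^{-s}})+\delta\,\Theta(a^{-s}B_2)\le\Theta(B_{e^{-s}})+C\delta .
\]
Now let $s\to\infty$.
\end{proof}

These upper bounds will be compared with the following lower bound. Let $e_1,\dots,e_{d+1}$ be the standard basis of $\R^{d+1}$.

\begin{lem}\label{lower}
Let $T_s$ be one of the flows $a^s$, $v^s$, or $h_{se_i}$ with $i\le d$. For $\mu\in\cP$ and $\delta>0$,
\[
\liminf_{s,s'\to0}\Theta_{T_s\mu,T_{s'}\mu}(B_\delta)\ge\|\mu\|^2 .
\]
\end{lem}

\begin{proof}
For $f\in C_c(\cX^{d+1})$, put $E_\mu f(y)=\int f(y,p)\,d\mu_y(p)$. The flow $T_s$ covers an $m_d$-preserving flow on $\cX^d$, and
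\[
E_{T_s\mu}f=E_\mu(f\circ T_s)\circ T_{-s}.
\]
As $s\to0$, we have $f\circ T_s\to f$ in $L^2(\mu)$, by bounded convergence. Also, $E_\mu$ is a contraction into $L^2(m_d)$, where the flow acts continuously. So $E_{T_s\mu}f\to E_\mu f$ in $L^2(m_d)$.

It follows that $T_s\mu\otimes T_{s'}\mu\to\mu\otimes\mu$ on test functions of the form $f(y,p)f'(y,q)$. By the Stone--Weierstrass theorem, the convergence holds in the weak topology. Since $n(\cdot,\cdot\,;B_\delta)$ is nonnegative and lower semicontinuous, the lower limit in question is at least $\Theta_{\mu,\mu}(B_\delta)\ge\|\mu\|^2$.
\end{proof}

\section{One marked point}\label{OnePointSect}

We keep the notation of Section~\ref{PairSect}. Let $\tau_t=h_{te_{d+1}}$ be the horizontal motion of the last point. Call $\mu\in\cP$ \emph{complete} if, almost surely, the horizontal trajectory through that point avoids $\Sigma$ in both directions. The maps $a^s$, $h_{se_i}$ and $\tau_t$ preserve the class of complete, ergodic, $U$-invariant measures.

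Suppose that $\mu$ is in this class and that $\nu\in\cP$ is $U$-invariant. For $\mu$-almost every $z=(y,p)$, the map $t\mapsto p+(t,0)$ is injective, so
\[
\sigma_z(I)=\nu_y\{\,p+(t,0)\mid t\in I\,\}
\]
is a finite measure on $\R$. Because $U$ commutes with $\tau_t$, the function $z\mapsto\sigma_z$ is $U$-invariant. By ergodicity it is almost everywhere equal to its mean. Identifying $\ell$ with $\R$, we obtain
\begin{equation}\label{axis}
\sigma_z=\Theta_{\mu,\nu}|_\ell\quad\text{for $\mu$-almost every $z$.}
\end{equation}
Note that the atom of $\Theta_{\mu,\nu}|_\ell$ at $t$ has mass $\langle\tau_t\mu,\nu\rangle$.

\begin{prop}\label{dichotomy}
Let $\mu\in\cP$ be complete, $U$-invariant and ergodic, with $\mu\ne m_{d+1}$. Then $\mu$ has finite fibres, and $\tau_t\mu\ne\mu$ for all $t\ne0$.
\end{prop}

\begin{proof}
Take $\nu=\mu$, and let $\sigma=\Theta_{\mu,\mu}|_\ell$.

Suppose first that $\sigma=0$. By Lemma~\ref{shear},
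\[
\int\delta^{-2}\mu_y(p+B_\delta)\,d\mu(y,p)\le\delta^{-2}\,\Theta_{\mu,\mu}(B_\delta)\le C .
\]
Fatou's lemma and (D) show that almost every $\mu_y$ is absolutely continuous, so $\mu\ll m_{d+1}$. By Lemma~\ref{mautner}, $\mu$ is invariant under $G$ and under $\tau_t$. Conjugating by $r_{\pi/2}$, we see that it is also invariant under vertical motion of the last point. Its density is therefore constant on almost every fibre, so $\mu=m_{d+1}$, contrary to hypothesis.

Thus $\sigma\ne0$. For almost every $y$, the equality $\sigma_z=\sigma$ holds at $\mu_y$-almost every point of the fibre. So, for a typical $z$, we have $\sigma_z=\sigma$, and also $\sigma_{\tau_tz}=\sigma$ for $\sigma$-almost every $t$. But $\sigma_{\tau_tz}$ is the translate of $\sigma_z$ by $-t$, and a nonzero finite measure on $\R$ is not invariant under any nonzero translation. Hence $\sigma$ is a single atom at $0$, of some mass $c>0$.

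By \eqref{axis}, $\mu_y(\{p\})=c$ almost surely, so the fibres are finite. For $t\ne0$ we have $\langle\tau_t\mu,\mu\rangle=0\ne\langle\mu,\mu\rangle$, so $\tau_t\mu\neq\mu$.
\end{proof}

\begin{prop}\label{normalizer}
Let $\mu$ be as in Proposition~\ref{dichotomy}. There are $c\in\R$ and $\alpha\in\R^d$ such that $\tau_c\mu$ is invariant under $A$ and under $h_{(t,\alpha\cdot t)}$ for all $t\in\R^d$.
\end{prop}

\begin{proof}
Let $T_s$ be $a^s$ or $h_{se_i}$, with $i\le d$. We claim that
\begin{equation}\label{shift}
\text{for every small $s$, there is $t\in\R$ with $T_s\mu=\tau_t\mu$.}
\end{equation}
Choose $\delta$ with $C\delta^2<\|\mu\|^2$, and put $\nu=T_s\mu$. This measure is $U$-invariant and ergodic, and has finite fibres. For small $s$, Lemma~\ref{lower} gives $\Theta_{\mu,\nu}(B_\delta)>C\delta^2$. By Lemma~\ref{shear}, $\Theta_{\mu,\nu}|_\ell$ is nonzero, and by \eqref{axis} it has finite support. So $\langle\tau_t\mu,\nu\rangle>0$ for some $t$. The ergodic measures $\tau_t\mu$ and $\nu$ are then not mutually singular, so they are equal. This proves \eqref{shift}.

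Take $s_0\ne0$ and $t_0$ with $a^{s_0}\mu=\tau_{t_0}\mu$, and let $c=t_0/(1-e^{s_0})$. Then $a^{s_0}$ fixes $\tau_c\mu$. We replace $\mu$ by $\tau_c\mu$, which satisfies the same hypotheses.

For small $s$, write $a^s\mu=\tau_t\mu$. Applying $a^{s_0}$ gives $a^s\mu=\tau_{e^{s_0}t}\,\mu$. By Proposition~\ref{dichotomy}, $e^{s_0}t=t$, so $t=0$. Thus $\mu$ is $A$-invariant.

Finally, for each $i\le d$, \eqref{shift} provides $s\ne0$ and $\alpha_i\in\R$ such that $h_{s(e_i+\alpha_ie_{d+1})}$ fixes $\mu$. Conjugating by $A$ and taking inverses shows that the same holds for every $s\in\R$.
\end{proof}

\begin{prop}\label{PtoG}
If $\mu\in\cP$ has finite fibres and is $AU$-invariant, then it is $G$-invariant.
\end{prop}

\begin{proof}
By Lemma~\ref{mautner}, it suffices to treat the average of $\mu$ and its image under $-\mathrm{Id}$. So we may assume that $\mu$ is invariant under all upper triangular matrices in $G$.

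Let $\nu=\int r_\theta\mu\,d\theta$, where $d\theta$ has total mass one. If $\cos\theta\ne0$, then $r_\theta=v^tb$ for some $t=t(\theta)$ and some upper triangular $b$. Therefore
\[
a^sr_\theta\mu=v^{e^{-2s}t}\mu .
\]
For $0<\delta<1$, Lemma~\ref{lower}, Fatou's lemma and Lemma~\ref{rotate} now give
\[
\|\mu\|^2
\le\liminf_{s\to\infty}\iint\Theta_{a^sr_\theta\mu,\,a^sr_{\theta'}\mu}(B_\delta)\,d\theta\,d\theta'
=\liminf_{s\to\infty}\Theta_{a^s\nu,a^s\nu}(B_\delta)
\le\|\nu\|^2+C\delta .
\]
So $\|\mu\|\le\|\nu\|$. Since $\|r_\theta\mu\|=\|\mu\|$, it follows that
\[
\iint\|r_\theta\mu-r_{\theta'}\mu\|^2\,d\theta\,d\theta'=2\|\mu\|^2-2\|\nu\|^2\le0 .
\]
Hence the stabilizer of $\mu$ in $\SO(2)$ has full measure, so it is all of $\SO(2)$. As $G=\SO(2)AU$, we are done.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{ProofSect}

Choose a largest set of marked points whose joint distribution under $\mu$ is Lebesgue. The empty set qualifies, by hypothesis. After renumbering, we may assume that these are the first $d$ points, so $\mu$ projects to $m_d$ on $\cX^d$.

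\begin{prop}\label{invariance}
There are $t\in\R^k$ and a subspace
\[
W=\Bigl\{\,w\in(\R^2)^k\Bigm| w_j=\sum_{i\le d}\alpha_{ji}w_i\text{ for all }j>d\,\Bigr\},
\qquad \alpha_{ji}\in\R,
\]
with the following properties. The map $h_t$ is defined $\mu$-almost everywhere. The measure $h_t\mu$ has finite fibres over $\cX^d$, and it is invariant under $G$ and under all horizontal translations in $W$.
\end{prop}

\begin{proof}
For $j>d$, let $\mu^j$ be the measure on $\cX^{d+1}$ obtained by keeping the first $d$ points and the $j$th. It is $U$-invariant and ergodic, and $\mu^j\ne m_{d+1}$ by the choice of $d$. We first find $t_j\in\R$, $\alpha_j\in\R^d$, and a probability measure $\lambda^j$ such that
\begin{itemize}
\item $\lambda^j$ projects to $m_d$ and has finite fibres;
\item $\lambda^j$ is invariant under $G$ and under $h_{(s,\alpha_j\cdot s)}$ for all $s\in\R^d$;
\item $\tau_{t_j}$ is defined $\mu^j$-almost everywhere, and $\tau_{t_j}\mu^j\ll\lambda^j$.
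\end{itemize}

If $\mu^j$ is complete, then Propositions~\ref{dichotomy}, \ref{normalizer} and~\ref{PtoG} provide these, with $\lambda^j=\tau_{t_j}\mu^j$.

Otherwise, by ergodicity, the last point is almost surely singular or on a horizontal trajectory that meets $\Sigma$. Almost surely there is no horizontal saddle connection, so there is exactly one time $t_j$ for which $\tau_{t_j}$ places the point in $\Sigma$. This time is a $U$-invariant function, so it is constant. We take $\alpha_j=0$, and we let $\lambda^j$ have the uniform measure on $\Sigma$ as its fibre measure.

Now put $t=(0,\dots,0,t_{d+1},\dots,t_k)$, define $W$ by the coefficients of the $\alpha_j$, and let
\[
\lambda=\int\lambda^{d+1}_y\times\dots\times\lambda^k_y\,dm_d(y).
\]
This measure is invariant under $G$ and under the horizontal translations in $W$. Almost every fibre measure of $h_t\mu$ is carried by the finite set of atoms of the corresponding fibre measure of $\lambda$. So $h_t\mu$ has finite fibres and $h_t\mu\ll\lambda$. Lemma~\ref{mautner} completes the proof.
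\end{proof}

Since $h_t\mu$ is $G$-invariant and ergodic, it comes from the product of Haar measure with an ergodic $\Gamma$-invariant probability measure $\nu$ on $M^k$. Let $X$ and $Y$ be the horizontal and vertical parts of $W$, so that $W=X\oplus Y$ and $Y=r_{\pi/2}X$. The maps $\phi_w$ with $w\in X\cup Y$ preserve $h_t\mu$, and they preserve each fibre of $\cX^k\to G/\Gamma$. After replacing $M$ by a typical surface $gM$, we may therefore assume that $\nu$ is invariant under $\phi_w$ for a dense set of $w$ in $X$ and a dense set of $w$ in $Y$. We may also assume that $\nu$ has finite fibres over $M^d$.

Call the index $j$ \emph{moving} if $w_j\ne0$ for some $w\in W$. Let $\Omega\subset M^k$ be the open set on which all moving coordinates are nonsingular. It has full $\nu$-measure. The orbits of $\Phi_W$ foliate $\Omega$, and each leaf inherits a Lebesgue measure from $W$.

\begin{lem}\label{leaf}
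There is a leaf $L$ of finite volume such that $\Gamma L$ is a finite union of leaves and $\nu$ is the normalized Lebesgue measure on $\Gamma L$.
\end{lem}

\begin{proof}
Every point of $\Omega$ has a neighbourhood parametrized by $D\times T$, through $(w,p)\mapsto\phi_wp$. Here $D$ is a small cube in $X\oplus Y$, and $T$ is an open subset of a fibre of $M^k\to M^d$. By the invariance of $\nu$, its restriction to this neighbourhood is the product of Lebesgue measure with a measure $\kappa$ on $T$. Because $\nu$ has finite fibres over $M^d$, the measure $\kappa$ has finite support.

So some leaf $L$ has positive measure. On $L$, the measure $\nu$ is locally a constant multiple of Lebesgue measure, and the constant is the same everywhere because $L$ is connected. Hence $L$ has finite volume. The group $\Gamma$ permutes the leaves, preserving both $\nu$ and their Lebesgue measures. So $L$ has finitely many images under $\Gamma$, and their union has full measure by ergodicity.
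\end{proof}

\begin{lem}\label{closed}
If $L$ is a leaf of finite volume and $p\in L$, then $\widehat\Phi_Wp$ is the closure $\overline L$ of $L$ in $M^k$. It has dimension $\dim W$, and $\overline L\smallsetminus L$ has smaller dimension.
\end{lem}

\begin{proof}
The coordinates that are not moving are constant on $L$, so we may discard them and assume that all $k$ are moving.

Suppose that $z\in\overline L$, that $w\in W$, and that $\widehat\phi_wz$ is defined. For $0\le s<1$, the map $\phi_{sw}$ is defined and continuous near $z$, and it preserves leaves. So $\phi_{sw}z\in\overline L$. Letting $s\to1$ gives $\widehat\phi_wz\in\overline L$. Thus $\widehat\Phi_Wp\subset\overline L$.

Conversely, let $z\in\overline L$. For small $r$, the $r$-ball about each $z_j$ is a Euclidean cone, possibly a disc. It develops onto $B_r$, with $z_j$ going to $0$. Let $\pi$ be the product of these developing maps. It is a finite covering over $(B_r\smallsetminus\{0\})^k$.

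For $c\in(B_{r/2})^k$, let
\[
E_c=(c+W)\cap(B_r\smallsetminus\{0\})^k .
\]
This is a convex open subset of $c+W$ from which finitely many affine subspaces of codimension two have been removed. So $E_c$ is connected. Its volume is at least that of $W\cap(B_{r/2})^k$.

Call a component of some $\pi^{-1}(E_c)$ a \emph{sheet}. Each sheet lies in one leaf and covers $E_c$, so the volumes of the sheets are bounded below. Distinct sheets are disjoint. Hence $L$ contains only finitely many sheets, and their union is dense in $L$ near $z$.

It follows that $z$ lies in the closure of a sheet $P\subset L$. Since $\pi(z)=0$, this forces $\pi(P)\subset W$. For $q\in P$, the vector $w=-\pi(q)$ belongs to $W$, and $\widehat\phi_wq=z$. Therefore $z\in\widehat\Phi_Wp$.

The same argument shows that, near $z$, the set $\overline L$ is the union of the closures of finitely many sheets lying over $W$. Thus $\pi$ maps a neighbourhood of $z$ in $\overline L$ finite-to-one into $W$, and it maps the points not in $L$ into the subspaces $\{w_j=0\}$. This gives the assertions about dimension.
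\end{proof}

Take $L$ as in Lemma~\ref{leaf}, choose $p\in L$, and let $z=(M,p)$. By Lemma~\ref{closed},
\[
\cO=(G\ltimes\widehat\Phi_W)z=(G\times\Gamma\overline L)/\Gamma .
\]
The set $\Gamma\overline L$ is a finite union of compact sets of dimension $\dim W$. So $\cO$ is closed and has dimension $\dim G+\dim W$. By Lemma~\ref{leaf}, $h_t\mu$ is its normalized Lebesgue measure. This proves Theorem~\ref{main}.\qed

\begin{rmk}
An ergodic $G$-invariant probability measure on $\cX^k$ is $U$-ergodic, by (M). For such a measure, $A$-invariance forces every $t_j$ in the proof of Proposition~\ref{invariance} to vanish. So the argument also gives the classification of $G$-invariant measures on $\cX^k$, and of $\Gamma$-invariant measures on $M^k$, in \cite[Thm.~2.4]{EMM}.
\end{rmk}

\end{document}
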